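\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\EE}{\widetilde{\mathrm{E}}(2)}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}[theorem]{Assertion}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp radius estimates for stable minimal surfaces in metric Lie groups}
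\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\R^2\rtimes_A\R$ carry its canonical left invariant metric. Meeks, Mira and P\'erez proved that the compact stable minimal surfaces in $X$ with boundary within distance $r$ of a vertical geodesic have bounded radius. We show that the optimal bound has order $r$ if $X$ is non-unimodular, $r^2$ in $\Nil$, and $e^{\lambda r/2}$ in $\Sol$, where $\pm\lambda$ are the eigenvalues of $A$. On the remaining non-abelian group $\EE$ the order is at most quadratic, and it is linear for an explicit range of metrics. We also disprove the conjecture of the same authors on uniqueness in Rad\'o's theorem.

\vspace{.1cm}\noindent{\it Mathematics Subject Classification:} Primary 53A10, Secondary 49Q05, 53C42.

\vspace{.1cm}\noindent{\it Key words and phrases:} Minimal surface, stability, radius estimate, semidirect product, Plateau problem.
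\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns the intrinsic size of compact minimal surfaces in homogeneous 3-manifolds. Our ambient spaces are the \emph{metric semidirect products} $X=\R^2\rtimes_A\R$, where $A$ is a real $2\times2$ matrix. Such a space is $\R^2\times\R$ with the group law and the left invariant \emph{canonical metric}
\[
(\p_1,z_1)*(\p_2,z_2)=(\p_1+e^{z_1A}\p_2,\,z_1+z_2),\qquad |e^{-zA}d\p|^2+dz^2 .
\]
Every left invariant metric on a simply connected solvable Lie group of dimension three arises in this way; see~\cite{mp}. The non-unimodular examples, those with $\tr A\ne0$, include $\mathbb H^3$ and $\mathbb H^2\times\R$. The unimodular groups in the family are $\R^3$, $\Nil$, $\Sol$ and $\EE$.

For catenoids, half-space theorems and minimal graphs in these spaces, see~\cite{dh,dmr,des,ramos}. Our starting point is the work of Meeks, Mira and P\'erez~\cite{mmp}. The \emph{radius} of a compact surface $M$ is the largest intrinsic distance from a point of $M$ to $\partial M$. Let $\cW(\Gamma,r)$ be the closed $r$-neighborhood of a vertical geodesic $\Gamma=\{\p_0\}\times\R$, and define
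\[
\cR(r)=\sup\{\mathrm{Radius}(M)\mid M\text{ is compact, stable and minimal, }\ \partial M\subset\cW(\Gamma,r)\}.
\]
The main theorem of~\cite{mmp} states that $\cR(r)<\infty$. It is one of the ingredients in the classification of constant mean curvature spheres in~\cite{mmpr}. Its proof is by contradiction and gives no information on how $\cR$ depends on $r$, and we know of no later quantitative version.

The paper~\cite{mmp} also extends Rad\'o's theorem to $X$, and conjectures that the corresponding Plateau problem has only one solution. In Section~\ref{sec:rado} we give counterexamples. In Section~\ref{sec:height} we estimate how far one has to travel on a minimal surface in a unimodular $X$ in order to gain one unit of height. That estimate is the main tool for $\Nil$ and $\Sol$ in our principal result. We write $f\asymp g$ if $f/g$ lies between two positive constants that depend only on $X$.

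\begin{theorem}\label{main}
Let $X=\R^2\rtimes_A\R$ be a metric semidirect product. For $r\geq1$:
\begin{enumerate}[1.]
\item If $X$ is non-unimodular, then $\cR(r)\asymp r$.
\item If $X$ is isomorphic to $\Nil$, then $\cR(r)\asymp r^2$.
\item If $X$ is isomorphic to $\Sol$ and $A$ has eigenvalues $\pm\lambda$, $\lambda>0$, then $\cR(r)\asymp e^{\lambda r/2}$.
\item In the remaining cases, $X$ is homothetic to the space given by $A=\left(\begin{smallmatrix}0&-\kappa\\1/\kappa&0\end{smallmatrix}\right)$ for some $\kappa\ge1$. Then $r\le\cR(r)\le Cr^2$ with $C=C(X)$, and $\cR(r)\asymp r$ if $\kappa^2<5/2$.
\end{enumerate}
\end{theorem}

Thus the order of growth is determined for all metric semidirect products except the metrics on $\EE$ with $\kappa^2\geq5/2$. For these we have not been able to decide whether it is linear. Apart from the linear bound in item~4, the upper bounds use stability only through a curvature estimate. They therefore also hold for one-sided stable surfaces, by~\cite{ros}, and for all minimal surfaces with a given bound on the second fundamental form, with constants that depend on this bound.

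In $\Sol$, a horizontal disk of large radius $\rho$ centered on $\Gamma$ lies within distance $3\lambda^{-1}\log\rho+C$ of $\Gamma$, which suggests the exponent $\lambda/3$. The true exponent $\lambda/2$ is attained by surfaces with a large, almost flat saddle between two necks. Theorem~\ref{main} is proved in Section~\ref{sec:radius}, and the computations with the Gauss map that it requires are in the Appendix.

\section{Background material on metric semidirect products.}

The letters $c,C$ denote positive constants that depend only on $X$ and may change from line to line. Surfaces are immersed, connected and two-sided. Except in Section~\ref{sec:rado}, $M$ is a compact stable minimal surface, with intrinsic distance $d$, closed intrinsic balls $B(P,L)$, gradient $\nabla$ and Laplacian $\Delta$. By Schoen~\cite{schoen}, the second fundamental form of $M$ has norm at most $C$ at the points with $d(\cdot,\partial M)\ge1$.

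\subsection{Frames and coordinates.}
We take $\Gamma$ to be the $z$-axis and put $\q=e^{-zA}\p$. This function is invariant under left translations by elements of $\Gamma$. Horizontal translations and the map $(\p,z)\mapsto(-\p,z)$ are isometries. Vertical planes are minimal~\cite{mmp}, and they are stable because they are transverse to Killing fields. Domains in a vertical plane through $\Gamma$ show that
\begin{equation}\label{lower}
\cR(r)\geq r.
\end{equation}

Vectors are written as $v=(v^h,v^3)\in\R^2\times\R$ in the left invariant orthonormal frame $E_1,E_2,E_3=\partial_z$ that agrees with the coordinate frame at the origin. Let $S=\frac12(A+A^T)$. The Levi-Civita connection acts on a left invariant field $Y$ by
\begin{equation}\label{conn}
\bn_vY=\big(v^3(A-S)Y^h-Y^3Sv^h,\ \langle Sv^h,Y^h\rangle\big).
\end{equation}
In particular $\dv E_1=\dv E_2=0$ and $\dv E_3=-\tr A$.

We write the unit normal of $M$ as $N=(n,\nu)$, and set $s=|n|=|\nabla z|$. The Laplacian on $M$ of an ambient function is the trace of its Hessian over $N^\perp$. For $\ell\in\R^2$, the function $\langle\ell,\p\rangle$ has horizontal gradient $w=e^{zA^T}\ell$, and \eqref{conn} gives the traces
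\begin{equation}\label{lap}
\Delta z=\langle Sn,n\rangle-\tr A,\qquad \Delta\langle\ell,\p\rangle=-2\nu\langle Sn,w\rangle .
\end{equation}

If $\ell$ is a unit eigenvector of $A^T$ with eigenvalue $\lambda$, let $\sigma_\ell=\lambda^{-1}\arcsinh(\lambda\langle\ell,\q\rangle)$, to be read as $\langle\ell,\q\rangle$ if $\lambda=0$. Then
\begin{equation}\label{dist}
\bn\sigma_\ell=\sech(\lambda\sigma_\ell)\,\ell-\tanh(\lambda\sigma_\ell)\,E_3
\end{equation}
is a unit field with bounded covariant derivative and with divergence $\tr A\,\tanh(\lambda\sigma_\ell)$.

\subsection{Approximate maxima.}
The next two lemmas are quantitative forms of the principles of Ekeland~\cite{ek} and Omori--Yau~\cite{om,yau}. The first one gives a better conclusion when $M$ is almost horizontal on a large ball. Its hypothesis on $s$ is automatic for $L\le1$.

\begin{lemma}\label{OY}
Suppose that $L>0$, that $d(P_1,\partial M)\geq L+1$ and that $s\le1/L$ on $B(P_1,L)$. Let $f\colon B(P_1,L)\to[-\infty,\infty)$ be continuous, smooth where it is finite, and finite at $P_1$. If $f\le f(P_1)+\ve\, d(P_1,\cdot)$, then there exists $P_2\in B(P_1,L)$ with
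\[
f(P_2)\geq f(P_1),\qquad|\nabla f|(P_2)\le C\ve,\qquad\Delta f(P_2)\le C\ve/L.
\]
\end{lemma}
\begin{proof}
There is an immersion of a Euclidean disk of radius $cL$ into $B(P_1,L)$, centered at $P_1$, whose induced metric is uniformly equivalent to the flat one and for which the squared Euclidean norm $\varrho$ satisfies $\Delta\varrho\le C$. For $L\le2$ use the exponential map. For $L>2$ translate $P_1$ to the origin. Then $|z|\le1$ and $s\le1/2$ on the ball, and $|\Delta\p|\le C/L$ by \eqref{lap}, so we may use the local inverse of $\p$. For a suitable $C$, the function $f-C\ve\varrho/L$ is smaller on the boundary of the disk than at its center. Take $P_2$ at a maximum of this function.
\end{proof}

\begin{lemma}\label{exit}
Let $f$ be smooth on $M$, $P_0\in M$, $a\ge0$ and $\delta>0$. Assume that $\max\{|\nabla f|,\Delta f\}\geq\delta$ wherever $0\le f-f(P_0)\le a$. Then $B(P_0,2+Ca/\delta)$ contains a point of $\partial M$ or a point where $f>f(P_0)+a$.
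\end{lemma}
\begin{proof}
Suppose that $B(P_0,2+a/\ve)$ contains no such point, and let $P_1$ maximize $f-\ve\,d(P_0,\cdot)$ on this ball. Then $d(P_0,P_1)\le a/\ve$, $f(P_1)\ge f(P_0)$ and $f\le f(P_1)+\ve\,d(P_1,\cdot)$. Lemma~\ref{OY} with $L=1$ gives $\delta\le C\ve$, which fails for $\ve=\delta/(2C)$.
\end{proof}

\section{Failure of uniqueness in Rad\'o's Theorem.}\label{sec:rado}

Let $E\subset\{z=0\}$ be a compact convex disk, and let $\gamma$ be a graph in the $z$-direction over $\partial E$. By \cite[Theorem~3.1]{mmp}, $\gamma$ bounds a least-area disk whose interior is a graph. Conjecture~3.4 in~\cite{mmp} asserts that $\gamma$ bounds no other compact minimal surface. Ramos~\cite{ramos} also asks about uniqueness, and whether every minimal graph is stable. The answers are negative. Our example was suggested by the instability of graphical strips in the sub-Riemannian Heisenberg group~\cite{dgnp}.

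\begin{theorem}\label{rado}
In $\Nil$ there is an unstable smooth minimal graph over a smooth compact convex disk. Its boundary therefore bounds at least two minimal graphs. The same holds for some metric semidirect product isomorphic to $\R^2\rtimes_A\R$, whenever $A$ is not a multiple of the identity.
\end{theorem}
\begin{proof}
Let $A_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\p=(x,y)$ and $\tilde x=x-yz/2$. The metric is
\begin{equation}\label{nil}
(dx-z\,dy)^2+dy^2+dz^2=\big(d\tilde x+\tfrac12(y\,dz-z\,dy)\big)^2+dy^2+dz^2 .
\end{equation}
The helicoid $(\tilde x,y,z)=(\vartheta,\rho\cos\vartheta,\rho\sin\vartheta)$ is minimal, since it is invariant under screw motions and under the rotation $(\tilde x,y,z)\mapsto(-\tilde x,y,-z)$ about one of its rulings. For $|\vartheta|<\pi/2$ it is given by
\[
x=\vartheta+\tfrac12y^2\tan\vartheta,\qquad z=y\tan\vartheta.
\]
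Hence its portion $\Sigma=\{|\vartheta|<\pi/2,\ |x|<\pi/2\}$ is a graph over the strip $\{|x|<\pi/2\}$.

The tangent planes are the kernels of $\rho\,d\tilde x+\sin\vartheta\,dy-\cos\vartheta\,dz$. On the Killing field $y\partial_x+\partial_z$ this form takes the value $(\rho^2/2-1)\cos\vartheta$. So the bounded rectangle $\{|\vartheta|<\pi/2,\ |\rho|<\sqrt2\}$ is a nodal domain of a Jacobi function. The rectangle lies in $\Sigma$, because on it $|x|\le|\vartheta+\sin\vartheta\cos\vartheta|<\pi/2$. Extending this Jacobi function by zero gives an element of $H^1_0(\Sigma)$ on which the second variation vanishes. If $\Sigma$ were stable, it would solve the Jacobi equation on all of $\Sigma$, contrary to unique continuation.

Thus the graph over some smooth convex disk $E$ in the strip is unstable. Dirichlet eigenvalues are strictly monotone in the domain, so after a slight dilation of $E$ none of them is zero. By the implicit function theorem, every matrix close to $A_0$ admits an unstable minimal graph over $E$ with the same boundary values. This graph differs from the least-area one. Finally, if $A$ is not scalar, then $\ve A$ defines the same group as $A$ and is conjugate to $\left(\begin{smallmatrix}0&1\\-\ve^2\det A&\ \ve\tr A\end{smallmatrix}\right)$, which tends to $A_0$ as $\ve\to0$.
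\end{proof}

\section{Growth of the height in unimodular semidirect products.}\label{sec:height}

The following estimate is related to the half-space theorems in~\cite{dh,dmr}, but it is local and intrinsic. Its proof uses a function $G$ which, in $\R^3$, is constant on the upper half of a catenoid with neck size $1/K$.

\begin{proposition}\label{rise}
Suppose that $\tr A=0$. There exists $C_*=C_*(X)\geq1$ with the following property. If $s_0=s(P_0)>0$ and $d(P_0,\partial M)>C_*/s_0$, then some path $\alpha\subset M$ joins $P_0$ to a point at height $z(P_0)+1$ and satisfies
\[
\int_\alpha\big(1+e^{z(P_0)-z}\big)\le C_*/s_0 .
\]
\end{proposition}
\begin{proof}
Assume $z(P_0)=0$. For every large $K$, Proposition~\ref{app} provides a function $G$ with $|G-Kz-\log s|\le 7/4$ which is smooth on $\{0<s<1\}$ and satisfies there
\[
|\Delta G|\le C_0|\nabla G|(s+|\nabla G|).
\]
Here $C_0\geq1$ does not depend on $K$, and by \eqref{lap} we may assume $|\Delta z|\le C_0s^2$. Put $b=5C_0$, $\Psi(z)=e^{b(z-1)}/b$ and $U=G+\Psi(z)$. On $\{z\le1\}$,
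\begin{equation}\label{U1}
|U-Kz-\log s|\le2 .
\end{equation}
If moreover $0<s<1$ and $|\nabla U|\le s$, then $|\nabla G|\le\Psi's+|\nabla U|\le2s$, and so
\begin{equation}\label{U2}
\Delta U\geq(b-C_0)\Psi's^2-3C_0s|\nabla G|\geq C_0s\,(\Psi's-3|\nabla U|).
\end{equation}

We will choose first $K\geq b+1$ large and then $\ve>0$ small. Let $C_*=2e^2/\ve+2$, and let $d'$ be the distance obtained by multiplying the length element of $M$ by $1+e^{-z}$. If the proposition fails, then $z<1$ on the closed $d'$-ball $\cB$ of radius $C_*/s_0$ about $P_0$.

Let $P_1$ maximize $-e^{-U}-\ve\,d'(P_0,\cdot)$ on $\cB$, and denote by $z_1,s_1,U_1$ the values at $P_1$. By \eqref{U1}, both $e^{-U_1}$ and $\ve\,d'(P_0,P_1)$ are at most $e^2/s_0$. So the $d'$-ball of radius $e^{-U_1}/(2\ve)$ about $P_1$ lies in $\cB$, at distance at least $2$ from $\partial M$. On it $e^{-U}\geq e^{-U_1}-\ve\,d'(P_1,\cdot)$, whence
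\[
U\le U_1+2\ve e^{U_1}d'(P_1,\cdot).
\]
Set $\ve_1=4e^3\ve\,e^{(K-1)z_1}$, and take $\ve\le e^{-K-2}/4$, so that $\ve_1\le1$. Consider a path from $P_1$ of length $l\le1/s_1$ on which $z\geq z_1-1$. Its $d'$-length is at most $2e^{1-z_1}l$. By \eqref{U1} it stays in the last ball, and at its end point
\begin{equation}\label{U3}
U\le U_1+\ve_1s_1l,\qquad s\le e^5s_1e^{K(z_1-z)}.
\end{equation}

We claim that $s_1\le e^{-7}$. Otherwise, since $|\nabla^2z|\le C$, we can follow the gradient line of $z$ from $P_1$ for a length $l_0=l_0(X)\le1$ while keeping $s\geq s_1/2$. The height increases by at least $e^{-7}l_0/2$, which contradicts \eqref{U3} for $K$ large. This fixes $K$.

Let $L=(Ke^6s_1)^{-1}$. By \eqref{U3} and continuity along geodesics from $P_1$, we have $|z-z_1|\le1/K$ and $s\le e^6s_1\le\min\{1/e,1/L\}$ on $B(P_1,L)$. Lemma~\ref{OY} now gives a point $P_2$ in this ball at which
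\[
U\geq U_1,\qquad|\nabla U|\le C\ve_1s_1,\qquad\Delta U\le CK\ve_1s_1^2 .
\]
The first inequality and \eqref{U1} imply $s(P_2)\geq e^{-5}s_1$. Hence \eqref{U2} applies for $\ve$ small, and
\[
e^{b(z_1-2)}\le\Psi'(z(P_2))\le CK\ve_1\le CK\ve\,e^{K}e^{bz_1}.
\]
This is false for $\ve$ small, depending only on $X$.
\end{proof}

\section{Sharp radius estimates.}\label{sec:radius}

In the proofs of the upper bounds, $\partial M\subset\cW(\Gamma,r)$ with $r\geq1$, and we estimate $d(P_0,\partial M)$ for an arbitrary $P_0\in M$. We rescale the metric when convenient.

\subsection{Non-unimodular groups.}

\begin{proposition}\label{nonuni}
If $\tr A\ne0$, then $\cR(r)\le Cr$.
\end{proposition}
\begin{proof}
After replacing $z$ by $-z$, we may assume $\tr A>0$. If $\det A>0$, both eigenvalues have positive real part, and we let $\ell$ be any unit vector. If $\det A\le0$, let $\ell$ and $\ell'$ be unit eigenvectors of $A^T$ for the positive and the non-positive eigenvalue, respectively. Define
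\[
m(z)=|e^{zA^T}\ell|,\qquad \e(z)=e^{zA^T}\ell/m,\qquad\mu(z)=\int_{-\infty}^zm,\qquad\sigma=\arcsinh\frac{\langle\ell,\p\rangle}{\mu(z)} .
\]
Then $\mu/m=\int_0^\infty|e^{-\tau A^T}\e|\,d\tau\asymp1$, and
\[
\bn\sigma=(m/\mu)V,\qquad V=\sech\sigma\ \e-\tanh\sigma\,E_3,\qquad\dv V=\tr A\,\tanh\sigma .
\]
The $z$-derivatives of $\e$ and $m/\mu$ are bounded, so $\sigma$ has bounded gradient and Hessian. The trace of this Hessian over $V^\perp$ is $(m/\mu)\dv V$, and the angle between $V^\perp$ and $TM$ is at most $C|\nabla\sigma|$. Therefore
\begin{equation}\label{sig}
\big|\Delta\sigma-(m/\mu)\tr A\,\tanh\sigma\big|\le C|\nabla\sigma| .
\end{equation}

\emph{Case 1: $\det A>0$.} At points of $\Gamma$, the Hessian of $|\q|^2$ has trace at least $2$ over every plane. Hence $\Delta|\q|^2\geq1$ where $|\q|\le c$. By Lemma~\ref{exit}, after moving $P_0$ a bounded distance we either reach $\partial M$ or have $|\q(P_0)|\geq c$. In the latter case translate along $\Gamma$ so that $z(P_0)=0$, and take $\ell$ in the direction of $\p(P_0)$. Then $\sigma(P_0)\geq c$, and \eqref{sig} gives $\max\{|\nabla\sigma|,\Delta\sigma\}\geq c$ on $\{\sigma\geq\sigma(P_0)\}$. In particular, $\sigma$ attains its maximum on $\partial M$, where $\sigma\le Cr$. Lemma~\ref{exit} finishes this case.

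\emph{Case 2: $\det A\le0$.} Choose the sign of $\ell'$ so that $\sigma_{\ell'}(P_0)\geq0$, and let $\tau=|\tanh\sigma|$. If $\tau$ and $|\nabla\sigma|$ are small, then $N$ is close to $\pm\ell$, whereas $\bn\sigma_{\ell'}$ lies in the span of $\ell'$ and $E_3$. So there is $b\in(0,\frac12)$ such that $|\nabla\sigma_{\ell'}|\geq2b$ wherever $\tau\le b$ and $|\nabla\sigma|\le b$.

Let $g=K\log\cosh\sigma+\sigma_{\ell'}$. Where $\tau\le b$ we have
\[
|\nabla g|\geq|\nabla\sigma_{\ell'}|-CK\tau,\qquad\Delta g\geq K\big(\tfrac34|\nabla\sigma|^2-C\tau\big)-C .
\]
Fixing $K$ large and then $\tau_1\in(0,b)$ small, we obtain
\begin{equation}\label{alt}
|\nabla g|\geq b\quad\text{or}\quad\Delta g\geq1\qquad\text{at each point with }\tau\le\tau_1 .
\end{equation}
Let $C_1$ be a global bound for $|\nabla g|$ and $|\Delta g|$.

Next let $h=\int_0^\sigma\tanh^j$, with $j\geq3$ odd. Then $|\nabla h|=\tau^j|\nabla\sigma|$, and by \eqref{sig},
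\[
\Delta h\geq j\tau^{j-1}(1-\tau^2)|\nabla\sigma|^2+c\,\tau^{j+1}-C|\nabla h|,
\]
with $c,C$ independent of $j$. Where $\tau\le\frac12$, the right hand side is at least $(\sqrt{cj}-C)|\nabla h|$. Fix $j$ with $\sqrt{cj}-C\geq2(C_1+1)/b$.

Put $f=h+\ve g$. We claim that for a small fixed $\ve$, we have $\Delta f\geq\ve$ wherever $|\nabla f|\le\ve b/2$. Suppose first that $\tau\le\tau_1$, so that $\Delta h\geq0$. By \eqref{alt}, either $\Delta g\geq1$, or $|\nabla h|\geq\ve b/2$ and thus $\Delta h\geq\ve(C_1+1)$. Both alternatives give the claim. If $\tau\geq\tau_1$, then $|\nabla h|\le\ve(C_1+1)$, and $\Delta f\geq c\tau_1^{j+1}-C\ve\geq\ve$.

By the claim, $f$ attains its maximum on $\partial M$. This maximum is at most $Cr$, because $f$ is Lipschitz on $X$ and vanishes on $\Gamma$. Since $f(P_0)\geq0$, Lemma~\ref{exit} completes the proof.
\end{proof}

\subsection{The Heisenberg group.}

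\begin{proposition}\label{propnil}
In $\Nil$, $\cR(r)\asymp r^2$.
\end{proposition}
\begin{proof}
We use the metric \eqref{nil}. Lifting a square in the $(y,z)$-plane to a curve with $dx=z\,dy$ shows that $(x,0,z)$ is within distance $4\sqrt{|x|}$ of $\Gamma$. The stable plane $\{y=0\}$ has metric $dx^2+dz^2$, so $\cR(r)\geq r^2/16$.

For the upper bound, write $[y]=\sqrt{1+y^2}$ and define
\[
\tau(y)=\int_0^y[u]^{-3/2}du,\qquad\varphi(y)=\int_0^y[u]\,\tau(u)\,du,\qquad f=x-yz+\varphi(y).
\]
The functions $\tau$ and $\varphi''$ are bounded, and $\varphi\ge0$. After a rotation by angle $\pi$ about $\Gamma$ we may assume $f(P_0)\geq0$. The gradient $\bn f=(1,\varphi',-y)$ has norm $W=[y]\sqrt{1+\tau^2}\asymp[y]$. From \eqref{lap} and $\langle\nabla y,\nabla z\rangle=-\nu n_2$,
\[
\Delta f=\nu n_2+\varphi''(1-n_2^2)-n_1(yn_2+\varphi'\nu).
\]
For $N=\pm\bn f/W$ this equals $([y]^2\varphi''-y\varphi')/W^2=[y]^{-1/2}/(1+\tau^2)$. If $|\nabla f|\le1$, then $N$ differs from one of these two vectors by at most $2|\nabla f|/W$. Hence $|n_1|\le C/W$ and $|yn_2+\varphi'\nu|\le C|\nabla f|$, and so
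\begin{equation}\label{nilf}
\Delta f\geq c\,[y]^{-1/2}-C|\nabla f|/[y]\qquad\text{where }|\nabla f|\le1 .
\end{equation}
Thus $f$ has no interior maximum, and $f\le Cr^2$ on $M$. Comparison with vertical planes gives $|y|\le r$ on $M$.

For $\ve\in(0,1)$, let $P_1=(x_1,y_1,z_1)$ maximize $f-\ve\,d(P_0,\cdot)$ on $M$. Then $d(P_0,P_1)\le Cr^2/\ve$, and $f\le f(P_1)+\ve d_1$, where $d_1=d(P_1,\cdot)$. It suffices to rule out $d(P_1,\partial M)>r+2$ for a small fixed $\ve$.

Assume this inequality. We claim that Lemma~\ref{OY} can be applied at $P_1$ with $L\asymp[y_1]^{1/2}$. If $|y_1|\le1$, take $L=1$. Otherwise set
\[
W_1=\sqrt{y_1^2+\varphi'(y_1)^2},\qquad z'=\big(\varphi'(y_1)(y-y_1)-y_1(z-z_1)\big)/W_1 .
\]
Rigid motions of the $(y,z)$-plane lift to isometries of $\Nil$, so $z'$ may replace $z$ in Lemma~\ref{OY} and in Proposition~\ref{rise}. As $|\bn(f-W_1z')|\le C(1+|y-y_1|)$, we have $W_1z'\le C(d_1+d_1^2)$ on $M$. Hence $z'\le1/4$ on $B(P_1,L_1)$, where $L_1=c|y_1|^{1/2}$ with $c\le1$. By Proposition~\ref{rise}, $|\nabla z'|\le2C_*/L_1$ at the points of $B(P_1,L_1/2)$ with $z'\geq-1/2$. By continuity, these include all of $B(P_1,L)$ for $L=L_1/(4C_*)$. This proves the claim.

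At the point $P_2$ given by Lemma~\ref{OY} we have $[y]\asymp[y_1]$, $|\nabla f|\le C\ve$ and $\Delta f\le C\ve[y_1]^{-1/2}$. For $\ve$ small this contradicts \eqref{nilf}.
\end{proof}

\subsection{The group $\Sol$.}
Scale so that $\lambda=1$. Let $\ell_1,\ell_2$ be unit eigenvectors of $A^T$ for the eigenvalues $1,-1$; they need not be orthogonal. In this subsection,
\[
x=\langle\ell_1,\p\rangle,\quad y=\langle\ell_2,\p\rangle,\qquad\xi=\langle\ell_1,\q\rangle=e^{-z}x,\quad\eta=\langle\ell_2,\q\rangle=e^zy .
\]
We have $\bn x=e^z\ell_1$ and $\bn y=e^{-z}\ell_2$. Hence the metric is uniformly equivalent to $e^{-2z}dx^2+e^{2z}dy^2+dz^2$, and $(x,y,z)\mapsto(y,x,-z)$ is an isometry that exchanges $\xi$ and $\eta$. As in \cite[Proposition~5.4]{mmp}, we confine $M$ by means of invariant mean convex cylinders.

\begin{lemma}\label{hull}
Let $\zeta=\frac12\det(A\q,\q)$ and $F=\frac12|\q|^2+\zeta^2$. The Hessian of $F$ has positive trace over every plane on which $dF=0$. Moreover, $(1+|\xi|)(1+|\eta|)\le Ce^r$ on $M$.
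\end{lemma}
\begin{proof}
The first statement is clear on $\Gamma$. The metric is $|d\q+A\q\,dz|^2+dz^2$. So the cylinder over a curve in the $\q$-plane has area $\int(|\dot\q|^2+\dot\zeta^2)^{1/2}$ per unit of height, where we have used $d\zeta=\det(A\q,d\q)$. This is the length of the lift of the curve to the Euclidean graph of $\zeta$. By the first variation formula, the mean curvature of the cylinder has the sign of the geodesic curvature of the lift (cf.~\cite{hl}). A geodesic of the graph satisfies $\ddot\q=-\ddot\zeta\,D\zeta$, and $\langle\q,D\zeta\rangle=2\zeta$. Along it, therefore, $\ddot F=|\dot\q|^2+2\dot\zeta^2>0$. Thus the sublevel sets of $F$ in $X$ are strictly mean convex, which proves the first statement. In particular, $F|_M$ attains its maximum on $\partial M$.

Let $g=\frac12\log[(1+\xi^2)(1+\eta^2)]$. Since $\zeta$ is a non-zero multiple of $\xi\eta$, we have $1+F\asymp e^{2g}$. Also,
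\[
|\bn g|=\Big|\frac{\xi\ell_1+E_3}{1+\xi^2}+\frac{\eta\ell_2-E_3}{1+\eta^2}\Big|\le(1+\xi^2)^{-1/2}+(1+\eta^2)^{-1/2}\le1+e^{-g}.
\]
So $\log(1+e^g)$ is $1$-Lipschitz, and $e^g\le2e^r$ on $\cW(\Gamma,r)$. The second statement follows.
\end{proof}

\begin{proposition}\label{solup}
In $\Sol$ with $\lambda=1$, $\cR(r)\le Ce^{r/2}$.
\end{proposition}
\begin{proof}
Let $\Lambda=Ce^r$ be the bound in Lemma~\ref{hull}, let $m=\max\{|\xi|,|\eta|\}$, and put $\rho_0=1000\,C_*$.

\begin{assertion}\label{step}
There exist $\delta,C_1>0$, depending only on $X$, such that if $m(P_1)=\rho\geq\rho_0$ and $L=\min\{\rho,\rho_0\Lambda/\rho\}$, then $B(P_1,C_1L)$ meets $\partial M\cup\{m\geq(1+\delta)\rho\}$.
\end{assertion}
\begin{proof}[Proof of the Assertion]
Suppose not, with $\delta<0.3$. By symmetry we may assume $z(P_1)=0$ and $\eta(P_1)=\rho$. Note that $L\geq\rho_0$. Let $O=B(P_1,(C_1-1)L)\cap\{\eta>\rho/2\}$.

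We first show that $s\le100\,C_*/L$ on $O$. If this fails at $P$, take the path from $P$ given by Proposition~\ref{rise}. Its length is at most $L/100$, and so is the variation of $e^{z(P)}y$ along it. At its end point $\eta\geq e(\rho/2-\rho/100)>1.3\rho$, a contradiction.

Consequently $s\le1/10$ and $|\nabla\log\eta|\le s+1/\eta\le C/L$ on $O$. So each $P\in B(P_1,(C_1-2)L)$ with $\eta(P)\geq3\rho/4$ is the center of a graph contained in $O$, which lies over a horizontal disk of radius $cL$ and is uniformly bi-Lipschitz to it. Consider
\[
v=\arcsinh((1+\delta)\rho)-\arcsinh\eta .
\]
On $O$ we have $0<v<1$, and $v(P_1)\le\delta$. By \eqref{dist}, the Hessian of $v$ is bounded, has trace zero and annihilates the unit vector $\bn v$. Hence $|\Delta v|\le C|\nabla v|^2$. Thus $e^{Cv}-1$ is subharmonic, $1-e^{-Cv}$ is superharmonic, and both are comparable to $v$. The local maximum principle and the weak Harnack inequality \cite[Theorems 8.17 and 8.18]{gt}, which are scale invariant, give $v\le Cv(P)$ over the concentric disk of half the radius.

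Starting at $P_1$, lift to $M$ a segment of the line $\{y=\rho\}$ along which $|x|$ increases by $10L$. As long as $|z|\le1/10$ on the lift, we have $\eta=e^z\rho\geq3\rho/4$, and the length of the lift is at most $CL$. We take $C_1>C+2$. A bounded number of applications of the Harnack inequality then gives $v\le C\delta$ on the lift, and hence $|z|\le C\delta$. For $\delta$ small, the whole segment therefore lifts. At its end point $|\xi|\geq9L$ and $\eta\geq3\rho/4$. If $L=\rho$, this contradicts $m<(1+\delta)\rho$. Otherwise it contradicts $|\xi\eta|\le\Lambda$.
\end{proof}

The sublevel sets of $F$ are compact modulo translations along $\Gamma$. So Lemmas~\ref{hull} and~\ref{exit} show that within distance $C$ of $P_0$ we reach $\partial M$ or $\{m\geq\rho_0\}$. From there we apply Assertion~\ref{step} repeatedly. The successive values $\rho_1,\rho_2,\dots$ of $m$ satisfy $(1+\delta)\rho_j\le\rho_{j+1}\le\Lambda$. Hence we arrive at $\partial M$, and
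\[
d(P_0,\partial M)\le C+C_1\sum_j\min\{\rho_j,\rho_0\Lambda/\rho_j\}\le C\sqrt\Lambda .\qedhere
\]
\end{proof}

\begin{proposition}\label{sollow}
In $\Sol$ with $\lambda=1$, $\cR(r)\geq c\,e^{r/2}$.
\end{proposition}
\begin{proof}
Let $H$ be a large integer and $L=e^H$. We construct barriers in the slab $\{|z|\le H\}$.

\emph{Step 1: two necks.} Let $\D\subset\R^2$ be the unit disk. Then $\D_z=e^{zA}\D$ is the unit disk for the metric of the horizontal plane at height $z$. With $k(z)=2e^{-H/2}\sinh(z/2)$ and a large constant $b$, form the Minkowski sums
\[
\cC_z=b\sum_{j=-H}^He^{(H-|j|)/2}\,\D_j+\int_0^zk(\tau)\,\D_\tau\,d\tau ,
\]
that is, add the support functions. All weights are non-negative. Let $\cC=\{(\p,z)\mid\p\in\cC_z,\ |z|\le H\}$. The terms $j=\pm H$ show that $\cC_z\supset\{|x|,|y|\le2L\}$ for $b$ large. Since $|k|\le1$, also $\cC_z\subset\{|x|,|y|\le C_2L\}$, where $C_2$ depends only on $b$ and $X$.

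Radii of curvature add under Minkowski sums. Keeping only one term with $|j|\le|z|$ and $|j-z|\le1$, we see that the curvature of $\partial\cC_z$ in its horizontal plane satisfies $\kappa_z\le Cb^{-1}e^{(|z|-H)/2}$. Let $n_0$ be the outward unit normal of this curve. The curves move with normal speed $k(z)$, so the outward unit normal of $\cC$ is $(n_0,-k)/\sqrt{1+k^2}$. Its divergence is
\[
\frac{\kappa_z}{(1+k^2)^{1/2}}-\frac{k'}{(1+k^2)^{3/2}} .
\]
As $k'\geq\frac12e^{(|z|-H)/2}$, this is negative for $b$ large, independently of $H$. So the complement of $\cC$ is mean convex. Put $L_1=(C_2+2)L$, and let $\cC^\pm$ be the horizontal translates of $\cC$ by $(x,y)=(\pm L_1,0)$.

\emph{Step 2: a roof and a floor.} For $|x|\le2L_1$ and $|y|<L$, let
\[
u(x,y)=1+\frac12\log\frac{\tilde x}{1-y^2/L^2},\qquad\text{where }\tilde x=\frac{x+3L_1}{L}\geq1 .
\]
On the graph $z=u$ we have $\bn(z-u)=E_3-w$, with $w=e^zu_x\ell_1+e^{-z}u_y\ell_2$. Moreover,
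\[
u_x=\frac1{2L\tilde x},\qquad u_{xx}=-2u_x^2,\qquad|u_y|\le\frac{e^{2z-2}}{L\tilde x},\qquad0<u_{yy}\le\frac{2e^{4z-4}}{L^2\tilde x^2}.
\]
For $z\le H$ this gives $|w|\le1$. So the upward normal $(n,\nu)=\nu(-w,1)$ has $\nu^2\geq1/2$. By \eqref{lap} and the identity $\langle Sw,w\rangle=e^{2z}u_x^2-e^{-2z}u_y^2$, the trace of the Hessian of $z-u$ over the tangent plane is
\begin{multline*}
-\nu^2\langle Sw,w\rangle-e^{2z}u_{xx}(1-\langle\ell_1,n\rangle^2)-e^{-2z}u_{yy}(1-\langle\ell_2,n\rangle^2)\\
\geq\nu^2e^{2z}u_x^2-e^{-2z}u_{yy}\geq\frac{e^{2z}}{L^2\tilde x^2}\Big(\frac18-\frac2{e^4}\Big)>0 .
\end{multline*}
Thus the region below this graph is mean convex in the slab. By symmetry, so is the region above $z=-u(y,x)$. In the box $\mathcal Q=\{|x|,|y|\le2L_1,\ |z|\le H\}$ define
\[
\cB^+=\{|x|\le L_1,\ |y|<L,\ z\geq u(x,y)\},\qquad\cB^-=\{|x|<L,\ z\le-u(y,x)\}.
\]
The ends $x=\pm L_1$ of $\cB^+$ lie inside $\cC^\pm$.

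\emph{Step 3: the Plateau problem.} Let $Z_0=\cC^+\cup\cC^-\cup\cB^+$, and let $Z_1$ be the union of $\cB^-$ and the vertical faces of $\mathcal Q$. These compact sets are disjoint. Let $\Omega$ be the closure of $\mathcal Q-(Z_0\cup Z_1)$. The faces of $\mathcal Q$ are minimal, so $\Omega$ is locally an intersection of mean convex regions. After arbitrarily small translations of the barriers, its faces meet transversely. Hence $\Omega$ is a piecewise smooth mean convex domain, and it is a barrier for Plateau problems~\cite{my}.

Let $\Sigma\subset\Omega$ be a generic level set of a smooth function on $\mathcal Q$ that equals $i$ on $Z_i$. Then $\partial\Sigma\subset\{|z|=H\}$. Minimize area among the integral currents in $\Omega$ that have boundary $\partial\Sigma$ and are homologous to $\Sigma$. In $\{|z|<H\}$, the support of the minimizer is a smooth, orientable, stable minimal surface. It meets the segment $\Gamma\cap\Omega$ at some point $P_0$, because this segment joins $\cB^-$ to $\cB^+$ and has intersection number $\pm1$ with $\Sigma$. Intersect the surface with $\{|z|\le H'\}$ for a generic $H'\in(H-1,H)$, and let $M$ be the component containing $P_0$.

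Over the square $\{|x|,|y|\le L/2\}$, the domain $\Omega$ lies in $\{|z|\le C\}$. A path from $P_0$ to $\partial M$ must therefore leave this square, and $d(P_0,\partial M)\geq cL$. On the other hand, from a point of $\partial M$ at height $H'$ we reach $\{x=0\}$ by a horizontal path of length at most $C$. We then descend to height $-H$, and reach $\Gamma$ by another such path. The points at height $-H'$ are symmetric. Hence $\cR(2H+C)\geq ce^H$ for all large integers $H$. The proposition follows from the monotonicity of $\cR$ and \eqref{lower}.
\end{proof}

\subsection{The group $\EE$.}
Let $J$ be the rotation by angle $\pi/2$ and let $Q=\mathrm{diag}(\kappa^{1/2},\kappa^{-1/2})$. The matrix in item~4 of Theorem~\ref{main} is $A=QJQ^{-1}$. In terms of $\vv=Q^{-1}\p$, the metric is $|Qe^{-zJ}d\vv|^2+dz^2$. For $\kappa=1$ this is the metric of $\R^3$, so the case $A=0$ is included.

We will use the following result from \cite[Theorem~2.8]{mpr}. \emph{If a Riemannian surface with Gauss curvature $K$ satisfies $\int(|\nabla\phi|^2+bK\phi^2)\geq\delta\int\phi^2$ for all $\phi$ with compact support in its interior, where $b>1/4$ and $\delta>0$, then every point is within distance $C(b)/\sqrt\delta$ of the boundary.}

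\begin{proposition}\label{prope2}
For every $\kappa\geq1$, $\cR(r)\le Cr^2$. If $\kappa^2<5/2$, then $\cR(r)\le Cr$.
\end{proposition}
\begin{proof}
In \eqref{lap} we have $|\nu||w|\le|\nabla\langle\ell,\p\rangle|$, so $|\Delta\langle\ell,\p\rangle|\le C|\nabla\langle\ell,\p\rangle|$ for all $\ell$. It follows that $f=|\vv|^2$ satisfies $\Delta f\geq c-C|\nabla f|$. Hence $|\vv|\le Cr$ on $M$, and Lemma~\ref{exit} gives the quadratic bound. Now write $\p=(x,y)$. The field $x\partial_x+y\partial_y$ has length at most $Cr$ on $M$. Since $\partial_x,\partial_y$ are Killing fields, its tangential divergence is $2-s^2\geq1$. Integrating by parts, we obtain for all test functions $\phi$
\begin{equation}\label{poinc}
\int_M\phi^2\le Cr^2\int_M|\nabla\phi|^2 .
\end{equation}

The linear bound is obvious if $M$ is horizontal. Otherwise $\{s=0\}$ has measure zero, by analyticity. On $\{s>0\}$ we use the notation of the Appendix. Let
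\[
a(\psi)=|Q\e|^2=\kappa\cos^2\psi+\kappa^{-1}\sin^2\psi .
\]
Then $\omega=-a$ and $|a'|/a\le\kappa-\kappa^{-1}$. The Jacobi functions induced by the translations in $\vv$ are the components of $u=e^{zJ}Qn$. Write $u=s\sqrt a\,\e_\vartheta$, with $\e_\vartheta=(\cos\vartheta,\sin\vartheta)$. By \eqref{gauss}, $d\vartheta=dz+d\psi/a=-{*dt}/a$. Therefore the function $\mu=|u|^2|\nabla\vartheta|^2=s^2|\nabla t|^2/a$ satisfies $|d\nu\wedge d\vartheta|=\mu\,dA$. Testing stability with $|u|\phi$, as Sternberg and Zumbrun do in~\cite{sz}, gives
\begin{equation}\label{SZ}
\int_M\mu\phi^2\le\int_M|u|^2|\nabla\phi|^2\le\kappa\int_M|\nabla\phi|^2 .
\end{equation}

Consider on $M$ the metric $\hat g=|d\vv|^2+a^{-1}dz^2$. It lies between $\kappa^{-1}$ and $\kappa$ times the induced metric. Near $\{s=0\}$, its last term is homogeneous of degree two in $n$ up to smooth factors, so $\hat g$ extends to a $C^{1,1}$ metric on $M$. To compute its curvature $\hat K$, put
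\[
\alpha=\langle\e_\vartheta,d\vv\rangle,\qquad\beta=\langle J\e_\vartheta,d\vv\rangle,\qquad\gamma=\frac{dz}{s\sqrt a}.
\]
The identity $\langle u,d\vv\rangle+\nu\,dz=0$ on $M$ means that $\alpha=-\nu\gamma$. Hence $\hat g=\gamma^2+\beta^2$. Since $\gamma(T_1)=a^{-1/2}$, $\gamma(T_2)=0$ and $\beta(T_2)=a^{1/2}$, we have $\gamma\wedge\beta=dA$. Next, $d\alpha=d\vartheta\wedge\beta$ and $d\beta=\nu\,d\vartheta\wedge\gamma$. Differentiating $\gamma=-\nu\alpha+s\,a^{-1/2}dz$, and using $\nu\,d\nu+s\,ds=0$ and $d\psi\wedge dz=st_1\,dA$, we get
\[
d\gamma=-(\nu\,d\vartheta+k\gamma)\wedge\beta,\qquad k=\tfrac12a^{-3/2}a's^2t_1,\qquad|k|\le\tfrac12(\kappa-\kappa^{-1})\sqrt\mu .
\]
So the connection form of $\hat g$ is $\nu\,d\vartheta+k\gamma$, and $\pm\hat K\,dA=d\nu\wedge d\vartheta+d(k\gamma)$ almost everywhere.

Because $st_1=\langle dN(T_1),T_1\rangle$, the form $k\gamma$ is $s$ times a smooth function of the point and of $\psi$. It therefore extends by zero to a Lipschitz form on $M$, and we may integrate by parts. By \eqref{SZ}, $\int\mu\phi^2\le\kappa^2\int|d\phi|_{\hat g}^2$. Thus
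\begin{equation}\label{Khat}
\Big|\int_M\hat K\phi^2\Big|\le\int_M\mu\phi^2+(\kappa-\kappa^{-1})\int_M\sqrt\mu\,|\phi|\,|d\phi|_{\hat g}\le(2\kappa^2-1)\int_M|d\phi|^2_{\hat g}.
\end{equation}

Suppose that $2\kappa^2-1<4$. Approximate $\hat g$ in $W^{2,4}$ by smooth metrics. The curvatures converge in $L^2$, so by the embedding $H^1_0\subset L^4$ we may replace $\hat g$ by a smooth metric for which \eqref{Khat} holds with a constant $\Lambda=\Lambda(\kappa)<4$. Fix $b\in(1/4,1/\Lambda)$. By \eqref{poinc},
\[
\int_M\big(|d\phi|_{\hat g}^2+b\hat K\phi^2\big)\geq(1-b\Lambda)\int_M|d\phi|^2_{\hat g}\geq\frac c{r^2}\int_M\phi^2 .
\]
The result quoted above bounds the radius of $(M,\hat g)$, and hence that of $M$, by $Cr$.
\end{proof}

Theorem~\ref{main} now follows from \eqref{lower} and Propositions~\ref{nonuni}, \ref{propnil}, \ref{solup}, \ref{sollow} and~\ref{prope2}.

\section{Appendix.}

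Assume $\tr A=0$. On the part of $M$ where $s>0$, write
\[
n=s\,\e,\qquad\e=(\cos\psi,\sin\psi),\qquad s=\sech t,\qquad\nu=\tanh t .
\]
The fields $T_1=(-\nu\e,s)$ and $T_2=(J\e,0)$ form an orthonormal tangent frame, and $\nabla z=sT_1$. This frame defines the area form $dA$ and the Hodge star, and subscripts denote derivatives along it. Let $\omega(\psi)=\langle A^T\e,J\e\rangle$. This function is $\pi$-periodic, and $\omega'=-2\langle S\e,\e\rangle$. Item~1 below is a first order form of the equation for the left invariant Gauss map; compare~\cite{mp}.

\begin{proposition}\label{app}
With this notation:
\begin{enumerate}[1.]
\item On $\{s>0\}$,
\begin{equation}\label{gauss}
d\psi=\omega\,dz-{*dt},\qquad\text{that is,}\qquad\psi_1=s\omega+t_2,\quad\psi_2=-t_1 .
\end{equation}
\item For every $K\geq1+34\|A\|$ there is a smooth $\pi$-periodic function $\chi$ such that $G=Kz-|t|-\chi(\psi)$ satisfies $|G-Kz-\log s|\le7/4$ and
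\[
|\Delta G|\le C_0|\nabla G|(s+|\nabla G|)\qquad\text{on }\{0<s<1\},
\]
where $C_0$ depends only on $A$. We set $G=-\infty$ where $s=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The differential of the components of $N$ is $dN=s\,dt\,T_1+s\,d\psi\,T_2$. Write $A-S=\omega_0J$, $\sigma=\langle S\e,\e\rangle$ and $\tau=\langle S\e,J\e\rangle$, so that $\omega=\tau-\omega_0$. By \eqref{conn},
\[
\big(\langle\bn_{T_i}N,T_j\rangle\big)_{i,j}=\begin{pmatrix}st_1-\nu\sigma&s\psi_1+s^2\omega_0+\nu^2\tau\\ st_2+\tau&s\psi_2+\nu\sigma\end{pmatrix}.
\]
This matrix is symmetric and has trace zero, which is item~1.

From \eqref{lap}, and by taking the exterior derivative and the divergence of \eqref{gauss}, we obtain
\[
\Delta z=-\tfrac12\omega's^2,\qquad\Delta t=\omega'st_1,\qquad\Delta\psi=\omega's\psi_1-\tfrac12\omega\omega's^2 .
\]
On the interval $|\omega|\le\|A\|$, consider the differential equation
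\begin{equation}\label{ode}
\frac{d\beta}{d\omega}=-\frac{(1+\beta^2)(3K-\beta\omega)}{2(K^2+\omega^2)} .
\end{equation}
Its right hand side is at most $4/K$ in absolute value while $|\beta|\le1$. So the solutions with $|\beta(0)|\le4\|A\|/K$ exist on the whole interval and satisfy $|\beta|\le8\|A\|/K$. The largest of them is non-negative and the smallest is non-positive. Hence one of them has $\int_0^\pi\beta(\omega(\psi))\,d\psi=0$. For this one let $\chi(\psi)=\int_0^\psi\beta\circ\omega$. Then $\chi$ is $\pi$-periodic and $|\chi|\le1$. Together with $s/2\le e^{-|t|}\le s$, this gives the bound on $G-Kz-\log s$.

The function $G$ does not depend on the choice of the normal, so we may assume $t>0$. By \eqref{gauss},
\[
Ks-G_1=t_1+\beta\psi_1=\beta\psi_1-\psi_2,\qquad\omega s-G_2=\psi_1+\beta\psi_2 .
\]
Therefore $(1+\beta^2)|\nabla\psi|^2=(Ks-G_1)^2+(\omega s-G_2)^2$. Using the three Laplacians above and then \eqref{ode},
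\begin{align*}
\Delta G&=\omega'sG_1-\tfrac12\omega's^2(3K-\beta\omega)-\chi''|\nabla\psi|^2\\
&=\omega'sG_1+\omega'\,\frac{3K-\beta\omega}{2(K^2+\omega^2)}\Big(|\nabla G|^2-2s(KG_1+\omega G_2)\Big).
\end{align*}
The fraction lies in $(0,2/K]$, and item~2 follows.
\end{proof}

\end{document}
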